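# On families of curves with a given metabelian fundamental group in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every non-isotrivial family of smooth projective curves of genus $g\ge2$ in characteristic $p$, and for every large $n$ prime to $p$, most cyclic étale covers of degree $n$ have non-constant $p$-rank. Hence the maximal metabelian pro-$\{\ell,p\}$ quotient of the fundamental group varies, for each prime $\ell\ne p$. We also show that only finitely many curves over $\overline{\mathbb F}_p$ of $p$-rank at least $g-1$ have a given metabelian fundamental group.

## 0. Introduction

Let $X$ be a smooth, projective, connected curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$. For a set of primes $\Sigma$ and $1\le m\le\infty$, let $\pi_1^{\Sigma,m}(X)$ be the maximal pro-$\Sigma$ quotient of $\pi_1(X)$ of derived length at most $m$ (no condition if $m=\infty$). This group is classically understood in three cases.

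1. If $p\notin\Sigma$, it depends only on $g$ (cf. [SGA-1], X).
2. If $\Sigma=\{p\}$, it depends only on the $p$-rank, by Shafarevich's theorem.
3. If $m=1$, it depends only on $g$ and the $p$-rank.

The full group behaves differently. Saïdi proved that $\pi_1$ is not constant in a complete non-isotrivial family ([Sa], 6.4–6.6). Saïdi and Tamagawa removed the completeness assumption ([Sa-Ta], 3.9, 3.10). They used Tamagawa's theorem that $\pi_1$ changes when a non-constant curve specializes to a curve over $\overline{\mathbb F}_p$ ([Ta]). These proofs produce a tower of several cyclic covers, of degrees depending on the family, at the top of which the $p$-rank drops. This leads to the following question.

**Question.** Which quotients $\pi_1^{\Sigma,m}$ vary in every non-isotrivial family?

Our main result says that one cyclic cover, of any large degree, is enough.

**Theorem 6.1.** *Let $X\to S$ be a non-isotrivial smooth proper family of curves of genus $g\ge2$ over a smooth irreducible $k$-variety. There is a constant $c$ such that, for every $n$ prime to $p$, all but at most $cn^{2g-1}$ of the $n^{2g}$ $\mu_n$-torsors of the geometric generic fibre have non-constant $p$-rank over $S$.*

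This answers the question completely.

**Corollary 6.2.** *Outside cases 1–3, the groups $\pi_1^{\Sigma,m}$ of the closed fibres of such a family fall into infinitely many isomorphism classes. In cases 1–3 they are constant on a dense open subset of $S$.*

One may further ask that the drop occur at a prescribed $\overline{\mathbb F}_p$-point. Tong asked whether a single cyclic cover suffices for this, and proved it when the special fibre is supersingular ([To], Introduction and §5). The closest earlier cases of the specialization theorem are those of Pop and Saïdi (absolutely simple jacobian of $p$-rank $\ge g-1$, [Po-Sa]) and of Raynaud (genus 2, [Ra-1]).

**Theorem 6.3.** *Let $X$ be a smooth proper curve of genus $g\ge 2$ over $\overline{\mathbb F}_p[[t]]$. Suppose that its geometric generic jacobian is not isogenous to an abelian variety defined over $\overline{\mathbb F}_p$. Then some cyclic étale cover of degree prime to $p$ is new-ordinary on the geometric generic fibre and not on the special fibre.*

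**Corollary 6.4.** *The jacobians of the curves over $\overline{\mathbb F}_p$ with a given maximal metabelian quotient of $\pi_1$ lie in finitely many isogeny classes. If their $p$-rank is at least $g-1$, there are only finitely many such curves.*

Theorem 6.3 fails for covers of $\ell$-power degree (Proposition 6.5), although Theorem 6.1 holds for them. We do not settle Tong's question when the generic jacobian is isogenous to a constant one, is not supersingular, and has $p$-rank at most $g-2$.

The proofs rest on Raynaud's theta divisor and on the geometric Bogomolov conjecture. Section 1 recalls the former. In section 2 we show that the theta divisor of a non-constant curve is not special.

Sections 3 and 4 count the intersections of torsion sections with a divisor. Results of this kind are due to de Jong, Looper and Shokrieh [dJ-Lo-Sh] and to de Jong, Laga and Shokrieh [dJ-La-Sh]. We claim no novelty for these two sections, and give proofs in the form we need, over an arbitrary $k$.

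Section 5 constructs points on a subvariety whose multiples avoid a given closed set. Section 6 contains the main results.

## 1. The theta divisor and the $p$-rank of cyclic covers

For an abelian variety $A$ over an algebraically closed field, $A\{p'\}$ denotes the group of torsion points of order prime to $p$.

Let $\pi:X\to X^1$ be the relative Frobenius, and put $B=\pi_*\mathcal O_X/\mathcal O_{X^1}$. This vector bundle embeds in $\pi_*\omega_X$ and satisfies $B\simeq B^\vee\otimes\omega_{X^1}$ ([Ra], 4.1). Let $J=\operatorname{Pic}^0(X^1)$, with principal polarization $\theta$. Let $\mathcal L$ be a Poincaré bundle on $X^1\times J$ which is trivial on $\{x_0\}\times J$ for some $x_0$. The derived direct image of $B\otimes\mathcal L$ on $J$ is represented by a map $u:M^0\to M^1$ of vector bundles of equal rank.

**1.1. Theorem (Raynaud).** *The determinant of $u$ defines an effective divisor $\Theta$, algebraically equivalent to $(p-1)\theta$, with support $\{a: H^0(B\otimes\mathcal L_a)\ne0\}$. In a family of curves, $\Theta$ is a relative Cartier divisor.*

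See [Ra], 4.1.1, and [To], §1. In particular $\Theta$ is ample.

Étale covers of $X$ and of $X^1$ correspond, with the same $p$-ranks. A point $\tau\in J\{p'\}$ defines a connected cyclic cover $Y_\tau$, of degree the order of $\tau$. Let $\gamma(\tau)$ be the rank, for $j\gg0$, of the Frobenius iterate $H^1(\mathcal L_\tau)\to H^1(\mathcal L_{p^j\tau})$.

**1.2. Lemma.**

*(i) The abelian cover attached to a finite subgroup $H\subset J\{p'\}$ has $p$-rank $\sum_{\tau\in H}\gamma(\tau)$.*

*(ii) If $\tau\ne0$, then $\gamma(\tau)\le g-1$, with equality if and only if no $p^i\tau$ lies on $\Theta$.*

*(iii) In a family, $\gamma(\tau)$ is lower semicontinuous.*

**Proof.** For the cover in (i), $H^1(\mathcal O)$ is $\bigoplus_{\tau\in H}H^1(\mathcal L_\tau)$, and Frobenius sends the summand of $\tau$ to that of $p\tau$. For $\tau\neq0$ this summand has dimension $g-1$. The sequence defining $B$ identifies the kernel of Frobenius on it with $H^0(B\otimes\mathcal L_\tau)$. In a family the summands form vector bundles, which gives (iii). ∎

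Thus $Y_\tau$ is *new-ordinary*, meaning that the new part of its jacobian is ordinary, exactly when no generator of $\langle\tau\rangle$ lies on $\Theta$.

Put $\rho_n(X)=\sum_{\tau\in J[n]}\gamma(\tau)$. Let $U_n\subset\pi_1(X)$ be the kernel of the maximal abelian quotient of exponent $n$. Then $\rho_n(X)=\dim\operatorname{Hom}(U_n,\mathbb F_p)$. Hence **$\rho_n(X)$ is determined by $\pi_1^{\Sigma,2}(X)$ whenever $\Sigma$ contains the prime divisors of $np$.**

**1.3. Lemma.** *Let $Z$ be a proper closed subset of an abelian variety $A$ of dimension $d$. For $n$ prime to $p$, only $O(n^{2d-1})$ points $\tau\in A[n]$ have a generator of $\langle\tau\rangle$ in $Z$.*

**Proof.** We may take $Z$ irreducible, of dimension $e<d$. Embed $A$ by a symmetric very ample bundle $L$. Then $e$ general hyperplanes through $0$ meet $[n]Z$ in a finite set. Pulling them back by $[n]$ gives $\#(Z\cap A[n])\le n^{2e}(L^e\cdot Z)$. Each point has at most $n$ multiples. ∎

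## 2. Special subvarieties of the theta divisor

The next bound shows that no component of $\Theta$ is a translate of an abelian subvariety. Tong proved this consequence for $p=3$, and for ordinary curves of genus 2 ([To], §4).

**2.1. Proposition.** *If $\Theta$ contains a translate $P$ of an abelian subvariety of dimension $e\ge1$, then $pe\le(p-1)(g-1)$.*

**Proof.** For divisor classes on $P$, write $N\le N'$ if $N'-N$ is numerically equivalent to an effective divisor. Let $\mathcal K_+$ and $\mathcal K_-$ be the kernels of $u|_P$ and of its transpose. They are reflexive, of the same rank $s\ge1$, and $\mathcal K_-$ is the dual of $\operatorname{coker}(u|_P)$. Taking first Chern classes gives
$$-c_1(\mathcal K_+)-c_1(\mathcal K_-)\le(p-1)\theta .$$

Let $\Lambda$ be the pull-back of $\mathcal L$ to $X\times P$. By Serre duality and the self-duality of $B$,
$$\mathcal K_\pm=\mathrm{pr}_{P*}(B\otimes\mathcal L^{\pm1})\subset \mathrm{pr}_{P*}(\omega_X\otimes\Lambda^{\pm1}).$$
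Evaluation at $s-1$ general points of $X$ maps $\mathcal K_\pm$, generically surjectively, to a sum of $s-1$ numerically trivial line bundles. The kernel is a line bundle $M_\pm^{-1}$ with $M_\pm\le-c_1(\mathcal K_\pm)$. Therefore
$$M_++M_-\le(p-1)\theta. \tag{1}$$

Fix a sign and write $M=M_\pm$. By construction the class $Z=\omega_X\pm\Lambda+M$ on $X\times P$ is effective. Every prime divisor on $X\times P$ is nef: either it is a fibre $\{x\}\times P$, or it can be moved off any given point by a translation of $P$. So $Z$ is nef.

The class of $\Lambda$ lies in $H^1(X)\otimes H^1(P)$. By Grothendieck–Riemann–Roch $\mathrm{pr}_{P*}(\mathcal L^2)=-2\theta$, so $\mathrm{pr}_{P*}(\Lambda^2)=-2p\theta$. For each curve $\Gamma\subset P$ we obtain
$$0\le Z^2\cdot(X\times\Gamma)=2\big((2g-2)M-p\theta\big)\cdot\Gamma .$$
Hence $M$ is ample. Moreover
$$0\le Z^{e+1}=(e+1)\big((2g-2)M^e-pe\,M^{e-1}\theta\big).$$
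The Khovanskii–Teissier inequalities now give
$$\frac{M\theta^{e-1}}{\theta^e}\ \ge\ \frac{M^e}{M^{e-1}\theta}\ \ge\ \frac{pe}{2g-2}.$$
Adding these inequalities for the two signs and using (1) gives the result. ∎

Let $k\subset\Omega$ be algebraically closed fields, and let $A$ be an abelian variety over $\Omega$. Let $\operatorname{tr}:A_{0,\Omega}\to A$ be its $\Omega/k$-trace, which has infinitesimal kernel. Let $A'$ be the sum of the simple abelian subvarieties of $A$ which are not isogenous to one defined over $k$. Then $A$ is the almost direct sum of $\operatorname{tr}(A_0)$ and $A'$.

A subvariety of $A$ is *special* if it has the form $\operatorname{tr}(Y_\Omega)+P+\tau$, where $Y\subset A_0$ is a subvariety, $P$ is an abelian subvariety, and $\tau$ is torsion.

**2.2. Lemma.** *A special subvariety is invariant under $A'$, or lies in a proper algebraic subgroup.*

**Proof.** If $A'\not\subset P$, then $\operatorname{tr}(A_0)+P\ne A$. ∎

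**2.3. Theorem (Xie–Yuan, [Xi-Yu], 1.1).** *Let $K/k$ be finitely generated of positive transcendence degree, and let $A$ be an abelian variety over $K$. Let $W\subset A_{\overline K}$ be a subvariety in which the points of canonical height $<\varepsilon$ are dense for every $\varepsilon>0$. Then $W$ is special.*

We use two cases. The first is that of subvarieties with dense torsion, which is the Manin–Mumford conjecture (cf. [Pi-Ro]). The second is that of divisors of canonical height zero, due to Yamaki [Ya]. Height zero is equivalent to the hypothesis of 2.3 by [Gu], 4.4.

**2.4. Theorem.** *If a curve $X$ over $\Omega$ of genus $g\ge2$ does not descend to $k$, then some component of $\Theta$ is not special.*

**Proof.** Suppose that all components are special in $A=J$. By 2.1 none lies in a proper algebraic subgroup, so by 2.2 all are invariant under $A'$. As $\Theta$ is ample, $A'=0$. Thus $\operatorname{tr}$ is a purely inseparable isogeny.

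Abelian subvarieties and torsion points of $A_{0,\Omega}$ descend to $k$. So the divisor $\operatorname{tr}^*\Theta$ descends to $k$, and so does its scheme-theoretic stabilizer, which is $\operatorname{tr}^{-1}(\operatorname{Stab}\Theta)$.

Since $\Theta\equiv(p-1)\theta$, the group $\operatorname{Stab}\Theta$ is contained in the étale group $J[p-1]$. Hence $\ker(\operatorname{tr})$ is the identity component of $\operatorname{Stab}(\operatorname{tr}^*\Theta)$, and it descends to $k$. Then $J$ descends, and so does its polarization, by rigidity of homomorphisms. By Torelli's theorem $X^1$, and hence $X$, descends to $k$. This is a contradiction. ∎

## 3. Torsion points close to a subvariety

The argument of this section follows the method of Scanlon [Sc] for the Tate–Voloch conjecture; for the use of ultrafilters see also [Co]. We need the following consequence of [Pi-Ro], Theorem 3.1.

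**3.1. Theorem (Pink–Roessler).** *Let $A$ be an abelian variety over an algebraically closed field of characteristic $p$. Let $\Phi$ be an isogeny of $A$ with no root of unity as an eigenvalue, and let $W$ be an irreducible closed subset with $\Phi(W)=W$. Then the image of $W$ in $A/\operatorname{Stab}(W)_{\rm red}$ lies in a translate of a homomorphic image of an abelian variety defined over $\overline{\mathbb F}_p$.*

Let $K_0$ be a field of characteristic $p$ with a discrete valuation $v$ whose residue field is finitely generated over $\mathbb F_p$. Extend $v$ to $\Omega=\overline K_0$. Let $A\subset\mathbb P^N_\Omega$ be an abelian variety, and let $V\subset A$ be defined by finitely many forms $f_j$. Put $\lambda_V(x)=\min_jv(f_j(x))$, where the coordinates of $x$ are scaled to have minimal valuation $0$.

**3.2. Proposition.** *The function $\lambda_V$ is bounded above on $A\{p'\}\setminus V$.*

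**Proof.** Fix a non-principal ultrafilter on $\mathbb N$; "almost all" and limits refer to it. Let $\Omega^*$ be the ring of sequences in $\Omega$ whose valuations are almost all bounded below, modulo the sequences whose valuations tend to $\infty$. This is an algebraically closed field containing $\Omega$, and the decomposition group of $v$ acts on it. A sequence $x_i$ of $\Omega$-points of a projective variety has a limit $x^*$ over $\Omega^*$, compatibly with morphisms.

It suffices to prove that if $\tau_i\in A\{p'\}$ and $\tau^*\in V(\Omega^*)$, then $\tau_i\in V$ for almost all $i$. We use the following fact twice.

(∗) *A sequence in $A\{p'\}$ whose limit is an $\Omega$-point is almost everywhere constant.*

Indeed, the kernel of reduction on the Néron model is an open subgroup of $A(\Omega)$ without torsion of order prime to $p$.

Replace $V$ by the Zariski closure of $\tau^*$ over $\Omega$. After dividing by its reduced stabilizer, we may assume that no non-zero point of $A(\Omega)$ stabilizes $V$. Enlarge $K_0$ so that $A$ and $V$ are defined over it and $A$ is semistable.

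*Step 1: almost all $\tau_i$ are unramified.* Inertia acts on $A\{p'\}$ through its procyclic tame quotient, and a generator $\iota$ satisfies $(\iota-1)^2=0$ ([SGA-7], IX, 3.5). Put $u_i=\iota\tau_i-\tau_i$. Then $\tau^*+mu^*=\iota^m\tau^*$ lies on $V$ for every $m\in\mathbb Z$.

The Zariski closure $H$ of $\mathbb Zu^*$ is a reduced subgroup of $A_{\Omega^*}$, so it descends to $\Omega$. For $b\in H(\Omega)$ we have $\tau^*\in V-b$, hence $V\subset V-b$, hence $b=0$. Thus $u^*=0$. By (∗), $u_i=0$ for almost all $i$.

*Step 2: a Frobenius equation.* Subtracting one of the $\tau_i$ and translating $V$, we may assume that almost all $\tau_i$ reduce into the identity component of the special fibre of the Néron model. Spread this semiabelian variety out over a normal scheme of finite type over $\mathbb F_p$, with constant toric rank. Lift a Frobenius element at a closed point to an element $\sigma$ of the decomposition group. By Weil's theorem there is a monic $R\in\mathbb Z[T]$, with all roots of absolute value $>1$, such that $R(\sigma)\tau_i=0$ for almost all $i$.

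Let $d=\deg R$, and let $\Phi$ be the companion matrix of $R$, acting on $A^d$. The point $\mathbf x=(\tau^*,\sigma\tau^*,\dots,\sigma^{d-1}\tau^*)$ satisfies $\sigma\mathbf x=\Phi\mathbf x$. Its Zariski closure $W$ over $\Omega$ is fixed by some power $\sigma^e$, so $\Phi^e(W)=W$.

The first projection maps $W$ onto $V$, and therefore kills $\operatorname{Stab}(W)_{\rm red}$. By 3.1, $V$ lies in a translate of $h(A_{0,\Omega})$, where $A_0$ is an abelian variety over $\overline{\mathbb F}_p$ and $h$ is a homomorphism.

*Step 3: conclusion.* Apply (∗) in $A/h(A_0)$ and subtract one more $\tau_i$. We may then assume that $\tau_i=h(x_i)$ with $x_i\in A_0(\overline{\mathbb F}_p)$.

Embed $A_0$ in a projective space over $\overline{\mathbb F}_p$, and let $f$ be one of finitely many equations of $h^{-1}(V)$. The values $f(x_i)$ lie in a finite-dimensional $\overline{\mathbb F}_p$-subspace of $\Omega$, on which $v$ takes finitely many values. Since $v(f(x_i))\to\infty$, we have $f(x_i)=0$ for almost all $i$. ∎

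## 4. Intersections of torsion sections with a divisor

Let $C$ be a smooth projective connected $k$-curve with function field $K$. Let $S\subset C$ be a dense open subset, with reduced complement $T$. Let $\mathcal J\to S$ be a projective abelian scheme of relative dimension $g$, with generic fibre $A$. Let $\Theta\subset\mathcal J$ be any relative effective Cartier divisor.

For $x\in A(\overline K)\setminus\Theta$, let $S_x$ be the normalization of $S$ in $K(x)$, and put
$$m_S(x)=\frac{\deg\,(x^*\Theta\text{ on }S_x)}{[K(x):K]}.$$

Extend $\mathcal J$ to a normal projective variety $\mathcal A\to C$, and let $\mathcal I$ be the ideal of the closure of $\Theta$. We choose $\mathcal A$ with an ample bundle $\mathcal H$ whose generic fibre $L$ is symmetric, and such that $\mathcal H$ and $\mathcal I\otimes\mathcal H$ are globally generated.

A *model* is a normal projective modification of $\mathcal A$ which is an isomorphism over $S$. Intersection numbers are computed on a common model. A $\mathbb Q$-line bundle $\mathcal N$ on a model defines a height $h_{\mathcal N}(x)=(\mathcal N\cdot\overline{\{x\}})/[K(x):K]$. We write $\mathcal F$ for the class of a fibre.

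Put $\mathcal H_m=m^{-2}[m]^*\mathcal H$, on a model where $[m]$ extends to a morphism to $\mathcal A$. This class is nef, and its generic fibre is $L$. If $\hat h$ is the Néron–Tate height of $L$, there is a constant $c$ with
$$|h_{\mathcal H_m}-\hat h|\le c/m^2\quad\text{for all } m. \tag{2}$$
The canonical height of $\Theta$ is $\hat h(\Theta)=\lim_m\mathcal H_m^g\cdot\overline\Theta$. It is non-negative, and it vanishes exactly when all geometric components of $\Theta_K$ have height zero.

**4.1. Theorem.** *For every $\varepsilon>0$ there is a proper closed subset of $A_{\overline K}$ outside which every $\tau\in A\{p'\}$ satisfies*
$$\big|m_S(\tau)-\hat h(\Theta)/L^g\big|\le\varepsilon .$$

**Proof.** *Step 1: limits of intersection numbers.* If $h_{\mathcal N}\ge0$ on $A(\overline K)$, then $\mathcal N\cdot\mathcal N_1\cdots\mathcal N_g\ge0$ for all nef $\mathcal N_i$. Indeed, by continuity we may take the $\mathcal N_i$ very ample, and then a general complete intersection is an irreducible horizontal curve.

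By (2), this applies to $c(m^{-2}+m'^{-2})\mathcal F\pm(\mathcal H_m-\mathcal H_{m'})$. By telescoping, every product of a power of $\mathcal H_m$ with fixed nef classes converges as $m\to\infty$. So $I(\mathcal N)=\lim_m\mathcal H_m^g\cdot\mathcal N$ is defined and linear in $\mathcal N$, with $I(\mathcal F)=L^g$. For nef $\mathcal N$ the same telescoping gives
$$|I(\mathcal N)-\mathcal H_m^g\cdot\mathcal N|\le gc\,m^{-2}\,(L^{g-1}\cdot\mathcal N_K). \tag{3}$$

*Step 2: for any $\mathcal M$ and $\varepsilon>0$, we have $|h_{\mathcal M}(\tau)-I(\mathcal M)/L^g|\le\varepsilon$ for all torsion points $\tau$ outside a proper closed subset.* This is the variational argument of Yuan [Yu].

Suppose first that $I(\mathcal M)>0$, and write $\mathcal M=\mathcal N_1-\mathcal N_2$ with $\mathcal N_i$ nef. For rational $0<\delta<1$,
$$(\mathcal H_m+\delta\mathcal N_1)^{g+1}-(g+1)(\mathcal H_m+\delta\mathcal N_1)^g\cdot\delta\mathcal N_2\ \ge\ (g+1)\delta\,\mathcal H_m^g\cdot\mathcal M-c'\delta^2,$$
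where $c'$ is independent of $m$ by Step 1. For a fixed small $\delta$, the right side is positive for all large $m$.

By Siu's criterion ([La], 2.2.15, whose proof holds in any characteristic), $\mathcal H_m+\delta\mathcal M$ is big. Its height is therefore non-negative outside a proper closed subset. By (2), torsion points outside that subset satisfy $h_{\mathcal M}(\tau)\ge-c/(\delta m^2)$, and $m$ can be taken as large as we like.

The claim follows on applying this to $\mathcal M-r\mathcal F$ and $r'\mathcal F-\mathcal M$, for rational numbers $r<I(\mathcal M)/L^g<r'$.

*Step 3: truncation at the boundary.* On a suitable model, the ideals $\mathcal I$ and $\mathcal I+\mathcal O(-NT)$ define Cartier divisors $\mathcal D$ and $\mathcal E_N$. Put $\mathcal M_N=\mathcal D-\mathcal E_N$.

Let $w$ be a valuation of $\overline K$ extending the normalized valuation at a point of $T$. If $x$ meets $\mathcal D$ at $w$ with multiplicity $\lambda_w(x)$, then it meets $\mathcal M_N$ there with multiplicity $\max(\lambda_w(x)-N,0)$.

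All our data descend to a finitely generated subfield of $k$, so 3.2 bounds $\lambda_w$ on $A\{p'\}\setminus\Theta$. The bound is uniform in $w$, since $T$ is finite and the valuations above a given point are conjugate. Hence
$$h_{\mathcal M_N}=m_S\quad\text{on }A\{p'\}\setminus\Theta,\text{ for all large }N.$$
By Step 2, it remains to show that $I(\mathcal M_N)\to\hat h(\Theta)$. Write
$$\mathcal M_N=(\mathcal H+NT-\mathcal E_N)-(\mathcal H+NT-\mathcal D).$$
The first class is a quotient of the pull-back of $(\mathcal I\otimes\mathcal H(NT))\oplus\mathcal H$, and the second is a quotient of the pull-back of $\mathcal I\otimes\mathcal H(NT)$. So both are nef. Their generic fibres do not depend on $N$. By (3), $|I(\mathcal M_N)-\mathcal H_m^g\cdot\mathcal M_N|\le c''/m^2$, uniformly in $N$.

Now fix $m$ and a model carrying $\mathcal H_m$ and $\mathcal D$. Once $N$ exceeds the multiplicities of the vertical components of $\mathcal D$, the push-forward of $\mathcal M_N$ to this model is $\overline\Theta$. Then $\mathcal H_m^g\cdot\mathcal M_N=\mathcal H_m^g\cdot\overline\Theta$. Letting $m\to\infty$ finishes the proof. ∎

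## 5. Points of order prime to $p$ whose multiples avoid a closed set

In this section $k=\overline{\mathbb F}_p$, and $F$ denotes the Frobenius of a finite field of definition $\mathbb F_q$. A subset of an abelian variety $A$ *generates* $A$ if it lies in no translate of a proper abelian subvariety.

We start with a twisted form of the theorem of Anderson and Indik [An-In].

**5.1. Lemma.** *Let $Y$ be a smooth irreducible quasi-projective variety, with an automorphism $\alpha$ such that $\alpha^\ell=1$ for a prime $\ell\ne p$. Let $t:Y\to A$ be an $\alpha$-invariant morphism whose image generates $A$. For every sufficiently divisible $\mathbb F_q$ there exist $m\ge1$ and $y\in Y(k)$ such that $F^my=\alpha y$ and $t(y)\in A\{p'\}$.*

**Proof.** The Albanese variety of $Y$ surjects onto $A$. If $t$ lifts through an étale isogeny $A_1\to A$, so does this surjection, and hence the degree of the isogeny is bounded. Choose a lift $t_1:Y\to A_1$ for which the degree is a power of $p$ and is maximal. The difference $t_1\alpha-t_1$ is a constant killed by $\ell$ and by a power of $p$, so it is zero.

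Let $\mathbb F_q$ be a field of definition for all this. Let $A_2$ be the quotient of $A_1$ by the prime-to-$p$ part of $A_1(\mathbb F_q)$. Then $F-1$ induces an étale isogeny $A_2\to A_1$ of $p$-power degree, which kills $A_2(\mathbb F_q)[p^\infty]$. By maximality, $Y\times_{A_1}A_2$ is geometrically irreducible.

Apply the Lang–Weil estimate to the twist of this variety by $\alpha$. For every large prime $m\equiv1\pmod\ell$ we get a point $(y,z)$ with $F^my=\alpha y$ and $F^mz=z$.

The Galois group acts on $A_2(k)[p^\infty]$ through a virtually pro-$p$ group. So for a large prime $m$, the $p$-primary part of $z$ is fixed by $F$. It is therefore killed in $A_1$, and $t(y)\in A\{p'\}$. ∎

**5.2. Proposition.** *Let $\beta:A\to Q$ be a surjective homomorphism of abelian varieties. Let $D\subset A$ be an irreducible closed subset which generates $A$ and satisfies $\beta(D)=Q$. Let $W\subsetneq Q$ be closed. Then the points $x\in D\cap A\{p'\}$ such that no generator of $\langle\beta(x)\rangle$ lies in $W$ are dense in $D$.*

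**Proof.** If $Q=0$, apply 5.1 with $\alpha=1$ to small open subsets of $D$. Assume $Q\ne0$. We shall find points $x$ for which the Galois orbit of $\beta(x)$ contains a coset of a finite subgroup, no coset of which lies in $W$.

*Step 1: choice of the subgroup.* Consider the separable algebraic closure of $k(Q)$ in $k(D)$. Let $\nu:T\to Q$ be the normalization of $Q$ in its Galois closure, with group $G$ and branch divisor $R$. By base change we obtain an irreducible variety $D'$, with a dominant map to $D$ and a map to $T$ over $Q$ whose generic fibre is geometrically irreducible.

The closed sets $\{(z,b)\in Q^2: z+ib\in W\text{ for }0\le i\le N\}$ stabilize as $N$ grows. Let $Z$ be the image of the stable one under $(z,b)\mapsto b$. Then $Z\ne Q$, because over an uncountable extension of $k$ a very general $b$ generates a dense subgroup. The set $Z'$ of $b$ for which $R$ and $R+b$ share a component is also a proper closed subset.

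By 1.3 we can choose a prime $\ell$ not dividing $p\,|G|\,|\mathrm{GL}_{\dim A}(\mathbb F_p)|$, and a point $b\in Q$ of order $\ell$, such that:

(a) $W$ contains no coset of $\langle b\rangle$;

(b) $R$ and $R-ib$ share no component when $i\not\equiv0\pmod \ell$.

*Step 2: the variety $Y$.* Consider the tuples $(z,(t_i)_{i\in\mathbb Z/\ell})\in Q\times T^\ell$ with $\nu(t_i)=z+ib$. Over the generic point of $Q$ they form a $G^\ell$-torsor. Hence the number of components dominating $Q$ divides $|G|^\ell$, and is prime to $\ell$. The shift
$$\alpha:(z,(t_i))\mapsto(z+b,(t_{i+1}))$$
has order $\ell$, so it preserves one of these components, say $T'$.

Now add to each $t_i$ a point of $D'$ above it. The resulting variety has a unique component dominating $T'$, because its generic fibre is a product of geometrically irreducible varieties. Let $Y$ be a smooth, quasi-projective, $\alpha$-stable dense open subset of this component, with its reduced structure.

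We have dominant maps $x_i:Y\to D$ satisfying $\beta(x_i)=z+ib$ and $x_i\circ\alpha=x_{i+1}$. By shrinking $Y$, we may assume that $x_0$ takes values in any prescribed dense open subset of $D$. Put $t=\sum_ix_i:Y\to A$.

*Step 3: $t(Y)$ generates $A$.* Let $\phi:A\to A''$ be a homomorphism such that $\sum_i\phi(x_i)$ is constant. We must show that $\phi=0$.

Varying $x_0$ alone shows that $\phi$ is constant on the general fibres of $D'\to T$. After composing $\phi$ with a power of the relative Frobenius, we may assume that it is induced on $D'$ by a rational map $\Phi:T\dashrightarrow A''$. Then $\sum_i\Phi(t_i)$ is constant on $T'$.

By (b), an inertia group of $T'/Q$ above a component of $R$ acts only on the coordinate $t_0$. These groups project onto all the divisorial inertia groups of $T/Q$. Hence $\Phi$ is invariant under the subgroup $I\subset G$ which the latter generate.

By purity $T/I\to Q$ is étale, so it is an isogeny by the Serre–Lang theorem. Thus $\Phi$ is a homomorphism on $T/I$, up to a constant. It follows that $N\phi-\psi\beta$ is constant on $D$, for some $N\ge1$ and some homomorphism $\psi:Q\to A''$. As $D$ generates $A$, we get $N\phi=\psi\beta$.

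Then $N\sum_i\phi(x_i)$ equals $\ell\psi(z)$ up to a constant. So $\psi=0$, and $\phi=0$.

*Step 4: conclusion.* Apply 5.1 over a field of definition for all the data, including $b$ and $W$. We obtain a power $\sigma$ of Frobenius and points $x_i\in D$ with $\sigma x_i=x_{i+1}$ and $\sum_i x_i\in A\{p'\}$.

The $p$-primary part of $x_0$ is fixed by $\sigma^\ell$. By the choice of $\ell$ it is fixed by $\sigma$. So $\ell$ times this part is the $p$-primary part of $\sum_i x_i$, which is zero. Thus $x_0\in A\{p'\}$.

The point $z=\beta(x_0)$ satisfies $\sigma z=z+b$, so $\ell$ divides its order. If a generator $jz$ of $\langle z\rangle$ lay in $W$, then $W$ would contain its $\sigma$-orbit $jz+\langle b\rangle$. This contradicts (a). ∎

## 6. Families of curves with a given metabelian fundamental group

Let $X\to S$ be a smooth proper family of connected curves of genus $g\ge2$, over a smooth irreducible $k$-variety with generic point $\eta$. It is *isotrivial* if the map $S\to\mathcal M_{g,k}$ is constant. Put $\mathcal J=\operatorname{Pic}^0(X^1/S)$.

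A point $\tau\in\mathcal J_{\bar\eta}[n]$ lies on a connected component $S_\tau$ of the finite étale $S$-scheme $\mathcal J[n]$. Each geometric point of $S_\tau$ gives a cyclic cover of a fibre of $X$. We say that $\tau$ has *non-constant $p$-rank over $S$* if these covers do not all have the same $p$-rank. By [Sa-Ta], 4.1, they are the fibres of an étale cover of $X\times_SS'$ for some finite étale $S'\to S$. So this is the conclusion of [Sa], 6.6, for a cyclic cover.

**6.1. Theorem (Main result).** *Assume that $X\to S$ is not isotrivial. There is a constant $c$ such that, for every $n$ prime to $p$, all but at most $cn^{2g-1}$ points of $\mathcal J_{\bar\eta}[n]$ have non-constant $p$-rank over $S$. In particular, for every large $n$ prime to $p$, some connected cyclic cover of degree $n$ has non-constant $p$-rank.*

**Proof.** Pull the family back to a smooth curve on which it remains non-isotrivial. This reduces us to the case $\dim S=1$.

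By 2.3 and 2.4, Raynaud's divisor satisfies $\hat h(\Theta)>0$. By 4.1 there is a proper closed subset $Z\subset\mathcal J_{\bar\eta}$, containing $\Theta_{\bar\eta}$ and $0$, such that $m_S(\tau)>0$ for every $\tau\in\mathcal J_{\bar\eta}\{p'\}\setminus Z$.

By 1.3, all but $O(n^{2g-1})$ points $\tau\in\mathcal J_{\bar\eta}[n]$ have no generator of $\langle\tau\rangle$ in $Z$. For such a point, $\gamma(\tau)=g-1$ at the generic point of $S_\tau$. Since $m_S(\tau)>0$, the section $\tau$ meets $\Theta$ at a closed point of $S_\tau$, and there $\gamma(\tau)<g-1$. By 1.2 the $p$-rank of $Y_\tau$ drops at that point.

The last assertion holds because at least $n^{2g}/\zeta(2g)$ points have exact order $n$. ∎

**6.2. Corollary.** *Assume that $X\to S$ is not isotrivial. If $p\in\Sigma$, $|\Sigma|\ge2$ and $m\ge2$, the groups $\pi_1^{\Sigma,m}(X_s)$, $s\in S(k)$, fall into infinitely many isomorphism classes. For all other $(\Sigma,m)$ they are constant on a dense open subset of $S$.*

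**Proof.** The second assertion follows from facts 1–3 of the introduction.

For the first, choose $\ell\in\Sigma\setminus\{p\}$. The group determines all the numbers $\rho_{\ell^a}$. By semicontinuity, an isomorphism class in which some $\rho_{\ell^a}$ differs from its generic value occurs only on a proper closed subset. If there were finitely many classes, all the $\rho_{\ell^a}$ would be constant on one dense open subset of $S$. By 1.2, this contradicts 6.1 for that subset. ∎

For the rest of the paper, $k=\overline{\mathbb F}_p$.

**6.3. Theorem.** *Let $X$ be a smooth proper curve of genus $g\ge2$ over $k[[t]]$, with generic point $\eta$ and closed point $s$. Assume one of the following:*

*(i) the jacobian of $X_{\bar\eta}$ is not isogenous to an abelian variety defined over $k$;*

*(ii) $X_{\bar\eta}$ does not descend to $k$ and has $p$-rank at least $g-1$.*

*Then some cyclic étale cover of degree $n$ prime to $p$ is new-ordinary over $\bar\eta$ and not over $s$. In particular $\rho_n(X_s)<\rho_n(X_{\bar\eta})$, and the maximal metabelian quotients of $\pi_1(X_{\bar\eta})$ and $\pi_1(X_s)$ are not isomorphic.*

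**Proof.** We first check that (ii) implies (i). Let $A_0$ be an abelian variety over $k$ of $p$-rank at least $\dim A_0-1$. Every finite subgroup scheme of $A_{0,\bar\eta}$ descends to $k$: its étale and multiplicative parts are rigid, and its local-local part lies in a formal group of dimension at most one, so is a Frobenius kernel. Thus, under (ii), a jacobian isogenous to a constant abelian variety would itself be constant. This contradicts Torelli's theorem.

Assume (i). Put $A=\mathcal J_{\bar\eta}$, so that $A'\neq0$ in the notation of section 2. Let $\beta:A\to Q=A/A'$ be the quotient map.

Apply 2.3 and 2.2 to the components of the closure of $\Theta_{\bar\eta}\cap A\{p'\}$. We find a closed subset $W\subsetneq Q$ and non-zero endomorphisms $\phi_1=1,\phi_2,\dots,\phi_r$ of $A$ such that
$$\Theta_{\bar\eta}\cap A\{p'\}\ \subset\ \beta^{-1}(W)\cup\bigcup_j\ker\phi_j . \tag{4}$$

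After a finite extension of $k[[t]]$, these objects are defined over the generic point. The variety $Q$ has good reduction. The maps $\beta$ and $\phi_j$ specialize to a surjection $\beta_s$ and to non-zero endomorphisms $\phi_{j,s}$. The closure of $W$ has special fibre $W_s\subsetneq Q_s$.

The fibres of $\beta_s$ have positive dimension, and $\Theta_s$ is ample. So some component $D$ of $\Theta_s$ surjects onto $Q_s$. By 2.1, $D$ generates $\mathcal J_s$, and in particular it lies in no $\ker\phi_{j,s}$.

By 5.2 there is a point $x\in D$ of order prime to $p$, outside all the $\ker\phi_{j,s}$, such that no generator of $\langle\beta_s(x)\rangle$ lies in $W_s$. Let $\tau$ be the torsion section of the same order through $x$. By (4), no generator of $\langle\tau\rangle$ lies on $\Theta_{\bar\eta}$, whereas $\tau_s\in\Theta_s$. The theorem now follows from 1.2. ∎

**6.4. Corollary.** *Fix $g\ge2$ and a profinite group $\Pi$. Consider the curves of genus $g$ over $k$ whose fundamental group has maximal metabelian quotient isomorphic to $\Pi$. Their jacobians lie in finitely many isogeny classes. If their $p$-rank is at least $g-1$, there are finitely many such curves up to isomorphism.*

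**Proof.** Let $E$ be the set of these curves in a fine moduli scheme with level structure. Let $Z$ be a positive-dimensional irreducible component of the closure of $E$. Each $\rho_n$ is constant on the dense subset $E\cap Z$, so it takes its generic value there.

Choose $z\in E$ in the smooth locus of $Z$. Sending local parameters to algebraically independent elements of $tk[[t]]$ gives an injective local homomorphism $\mathcal O_{Z,z}\to k[[t]]$. For the resulting curve over $k[[t]]$, no $\rho_n$ drops.

By 6.3(ii), the $p$-rank on $Z$ is less than $g-1$. By 6.3(i), the geometric generic jacobian of $Z$ is isogenous to an abelian variety over $k$. This isogeny extends over the normalization of $Z$ in a finite extension of its function field. So all jacobians on $Z$ are isogenous. Since the closure of $E$ has finitely many components, both assertions follow. ∎

Finally we show that Theorem 6.3, unlike Theorem 6.1, fails for covers of $\ell$-power degree. The Galois argument is that of Boxall [Bo].

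**6.5. Proposition.** *Let $S$ be a smooth irreducible $k$-curve, and let $X\to S$ be a family with $\mathcal J_{\bar\eta}$ simple. Let $\ell\ne p$ be a prime. There are infinitely many $s\in S(k)$ at which every cyclic cover of $\ell$-power degree has its generic $p$-rank.*

**Proof.** As in Step 1 of 5.2, the points $b$ such that $\Theta_{\bar\eta}$ contains a coset of $\langle b\rangle$ form a closed set. By simplicity, all its points over any field extension are torsion, so it is finite. Hence there is an $a\ge1$ such that, for all but finitely many $s$, the divisor $\Theta_s$ contains no coset of a cyclic group of order $\ell^a$. Fix such an $s$.

Descend the family to a finite field. Let $\psi_s$ be the Frobenius at $s$, acting on the $\ell$-adic Tate module, raised to the power $|\mathrm{GL}_{2g}(\mathbb Z/\ell^2)|$. Let $x\in\Theta_s$ have $\ell$-power order, and suppose that $(\psi_s-1)x$ has order $\ell^{a+j}$ with $j\ge a$.

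Since $\psi_s\equiv1\pmod{\ell^2}$, the operator $\psi_s^{\ell^j}-1$ is $\ell^j(\psi_s-1)$ times a unit. So $w=(\psi_s^{\ell^j}-1)x$ has order $\ell^a$ and is fixed by $\psi_s^{\ell^j}$. Then $x+\langle w\rangle\subset\Theta_s$, a contradiction. Thus every point of $\ell$-power order on $\Theta_s$ is killed by $\ell^{2a}\det(\psi_s-1)$.

This determinant is non-zero by Weil's theorem. By Chebotarev's theorem its $\ell$-adic valuation takes the same value $d$ for infinitely many $s$. At these points, $\gamma(\tau)=g-1$ for every $\tau$ of $\ell$-power order greater than $\ell^{2a+d}$. For the finitely many remaining $\tau$, the invariant $\gamma(\tau)$ has its generic value at all but finitely many $s$. ∎
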